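\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dfl}[1]{\mathsf{D}^{\mathsf{fl}}_{\mathsf{b}}(#1)}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
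\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title[Exceptional complete intersections]{Exceptional complete intersections\\ via two-term complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D09 (primary); 13B10, 18G80 (secondary)}

\begin{document}

\begin{abstract}
Iyengar, Letz, Liu, and Pollitz characterized exceptional complete intersection maps, among surjections of local rings of finite projective dimension, by their effect on thick subcategories of complexes with finite length homology. We give an elementary proof of their theorem. Each implication rests on a computation with a complex that has two nonzero terms. We also show that finite projective dimension is automatic when restriction induces a bijection on thick subcategories.
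\end{abstract}

\maketitle

\section*{Introduction}

This note is about how much of a surjection $\vp\colon R\to S$ of commutative noetherian local rings can be read off from restriction of scalars on derived categories. Write $\fm$ for the maximal ideal of $R$, $k$ for its residue field, and $I$ for the kernel of $\vp$. In the terminology of Brochard, Iyengar, and Khare~\cite{BIK}, the map $\vp$ is \emph{exceptional complete intersection} when $I$ is generated by a regular sequence whose classes in $\fm/\fm^2$ are linearly independent. The category of interest is $\dfl R$, formed by the $R$-complexes whose total homology has finite length.

\begin{introthm}
\label{thm:intro-main}
For a surjection $\vp\colon R\to S$ of commutative noetherian local rings, the following are equivalent:
\begin{enumerate}
\item $\vp$ is exceptional complete intersection;
\item $\pdim_RS<\infty$, and restriction along $\vp$ induces an isomorphism from the lattice of thick subcategories of $\dfl S$ to that of $\dfl R$;
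\item $\pdim_RS<\infty$, and whenever $M,N\in\dfl S$ are such that $M$ finitely builds $N$ over $R$, it does so over $S$;
\item restriction along $\vp$ induces a bijection from the thick subcategories of $\dfl S$ to those of $\dfl R$.
\end{enumerate}
\end{introthm}

The equivalence of (1), (2), and (3) is the main result of Iyengar, Letz, Liu, and Pollitz~\cite[Theorems~1 and~5.6, Corollary~5.10]{ILLP}. It is proved here as Theorem~\ref{thm:main}. Condition (4) appears to be new, and is treated in Theorem~\ref{thm:automatic}.

The proof in \cite{ILLP} deduces (1) from (3) in two stages. First, a criterion of Briggs, Iyengar, Letz, and Pollitz~\cite{BILP} shows that $\vp$ is complete intersection. Then the action of Hochschild cohomology on $k$ shows that it is exceptional. This second stage involves the truncated Atiyah class, Andr\'e--Quillen cohomology, and the Poincar\'e--Birkhoff--Witt theorem for the homotopy Lie algebra. We replace both stages by the result below, which needs no hypothesis on projective dimension.

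\begin{introthm}
\label{thm:intro-test}
If $I\cap\fm^2\ne\fm I$, then there is a two-term complex $C$ in $\dfl S$ that has $k$ as a direct summand in $\dcat R$ but does not finitely build $k$ in $\dcat S$.
\end{introthm}

This is Theorem~\ref{thm:test}. The complex is $\fm/J\to R/I$ for a suitable ideal $J\subset I$, and a matrix whose square is an element of $I\cap\fm^2$ distinguishes it from $k$. Once this is known, a classical induction produces the regular sequence.

For the implication from (1) to (2) we keep the outline of \cite[Lemma~5.3]{ILLP}: pass to codimension one and prove that a morphism $M\to\shift^2M$ is nilpotent. Here the morphism comes from the snake lemma, and its nilpotence from the classical splitting of $\fm/x\fm$ for $x\notin\fm^2$. No ring of cohomology operators is required. The same splitting supplies the change of rings step in the induction just mentioned.

Beyond the basic formalism of derived categories, the proof of the theorem of \cite{ILLP} given here uses prime avoidance and the fact that a nonzero ideal of finite projective dimension contains a nonzerodivisor. The theorem of Hopkins and Neeman is invoked only for condition (4). The origins of the individual ideas are indicated where they occur; see especially Remark~\ref{rem:origins}.

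\section{Thick subcategories}
\label{se:thick}

This section fixes notation and collects some formal facts. Throughout the paper $\vp\colon R\to S$, $I$, $\fm$, and $k$ are as in the introduction, and complexes are graded homologically. Restriction of scalars is denoted $\vp_*\colon\dcat S\to\dcat R$, and its left adjoint is $\vp^*=S\lotimes_R-$.

\begin{chunk}
\label{ch:building}
A subcategory of $\dcat R$ is \emph{thick} if it is triangulated and closed under direct summands. We write $\thick_R(\cat X)$ for the thick subcategory generated by an object, or a class of objects, $\cat X$. The notation $M\models_RN$, read ``$M$ \emph{finitely builds} $N$'', means $N\in\thick_R(M)$. Exact functors preserve this relation.

Truncations and composition series show that $\dfl R=\thick_R(k)$. The objects of $\thick_R(R)$ are the \emph{perfect} complexes. A finitely generated $R$-module $M$ has finite projective dimension if and only if $k\lotimes_RM$ has bounded homology.
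\end{chunk}

A morphism $\alpha\colon X\to\shift^dX$ is \emph{nilpotent} if some iterate $\alpha^n\colon X\to\shift^{nd}X$ is zero. The next lemma is standard.

\begin{lemma}
\label{le:cone}
If $\alpha\colon X\to\shift^dX$ is a nilpotent morphism in $\dcat R$, then
\[
\thick_R(\cone\alpha)=\thick_R(X)\,.
\]
\end{lemma}

\begin{proof}
Clearly $X$ finitely builds $\cone\alpha$. By the octahedral axiom $\cone\alpha$ finitely builds $\cone(\alpha^n)$ for each $n\geqslant1$. When $\alpha^n=0$, the latter has $\shift X$ as a direct summand.
\end{proof}

\begin{chunk}
\label{ch:lattices}
Let $\Thick\dfl R$ denote the lattice of thick subcategories of $\dfl R$. As in \cite{ILLP}, restriction defines order-preserving maps
\begin{align*}
G&\colon\Thick\dfl S\lra\Thick\dfl R\,, & G(\cat S)&=\thick_R(\vp_*\cat S)\,,\\
F&\colon\Thick\dfl R\lra\Thick\dfl S\,, & F(\cat U)&=\{M\in\dfl S\mid\vp_*M\in\cat U\}\,.
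\end{align*}
The formation of $G$ is compatible with composition of surjections. From the inclusions $\cat S\subseteq FG(\cat S)$ and $GF(\cat U)\subseteq\cat U$ one gets $GFG=G$ and $FGF=F$. Hence, if either map is bijective, then $F$ and $G$ are mutually inverse lattice isomorphisms.

We say that \emph{finite building ascends along $\vp$} if
\[
\vp_*M\models_R\vp_*N\quad\Longrightarrow\quad M\models_SN
\qquad\text{for all $M,N\in\dfl S$.}
\]
This holds when $FG=\id$, since the condition on the left says that $N$ belongs to $FG(\thick_S(M))$.
\end{chunk}

\section{Codimension one}
\label{se:codim-one}

In this section $S=R/xR$, where $x\in\fm\setminus\fm^2$ is a nonzerodivisor. The goal is to prove that $G$ is bijective. We start with the splitting that underlies the usual proof of Serre's theorem on regular local rings and Nagata's change of rings theorem; see \cite[\S19]{Matsumura} and \cite[\S27]{Nagata}.

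\begin{lemma}
\label{le:split}
In $\dcat S$ there is an isomorphism $\vp^*k\simeq k\oplus\shift k$.
\end{lemma}

\begin{proof}
In $\dcat R$ the module $k$ is isomorphic to the complex $\fm\hookrightarrow R$, placed in degrees $1$ and $0$. As $x$ is a nonzerodivisor on both terms, $\vp^*k$ is represented by
\[
0\lra\fm/x\fm\lra R/xR\lra0\,.
\]
Choose a minimal generating set $x,y_1,\dots,y_n$ of $\fm$ and put $\fa=(y_1,\dots,y_n)+x\fm$. Then $\fa+xR=\fm$. Also $x\notin\fa$, so $\fa\cap xR=x\fm$. Therefore
\[
\fm/x\fm=(\fa/x\fm)\oplus(xR/x\fm)\,.
\]
The differential maps the first summand bijectively onto $\fm/xR$. It vanishes on the second, which is isomorphic to $k$.
\end{proof}

\begin{proposition}
\label{pr:round-trip}
For $L\in\dfl R$ and $M\in\dfl S$ one has
\[
\thick_R(\vp_*\vp^*L)=\thick_R(L)
\quad\text{and}\quad
\thick_S(\vp^*\vp_*M)=\thick_S(M)\,.
\]
\end{proposition}

\begin{proof}
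The complex $\vp_*\vp^*L$ is the cone of multiplication by $x$ on $L$. This morphism is nilpotent, since the $R$-module $\Hom_{\dcat R}(L,L)$ has finite length. Lemma~\ref{le:cone} gives the first equality.

For the second, we may take $M$ to be a bounded complex of $S$-modules. Choose an exact sequence of $R$-complexes
\[
0\lra Z\lra P\lra M\lra0
\]
in which $P$ is a bounded below complex of free modules and $Z$ is acyclic. Multiplication by $x$ is injective on $P$ and zero on $M$, so the snake lemma gives an exact sequence of $S$-complexes
\[
0\lra M\lra Z/xZ\lra P/xP\xra{\ \varepsilon\ }M\lra0\,.
\]
Here $P/xP$ represents $\vp^*\vp_*M$, and $\varepsilon$ is the counit of the adjunction. Since $Z$ is acyclic and $x$ is injective on it, $Z/xZ$ is acyclic. Thus $\Ker\varepsilon\simeq\shift M$, and there is an exact triangle in $\dcat S$
\[
\shift M\lra\vp^*\vp_*M\xra{\ \varepsilon\ }M\xra{\ \eta\ }\shift^2M\,.
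\]
By Lemma~\ref{le:cone} it suffices to show that $\eta$ is nilpotent.

Composition with $\eta$ acts on $\Ext^*_S(X,M)$, naturally in $X$. By adjunction every morphism $\shift^i\vp^*k\to M$ factors through $\varepsilon$, so $\eta$ annihilates $\Ext^*_S(\vp^*k,M)$. By Lemma~\ref{le:split} it then annihilates $\Ext^*_S(k,M)$. Consider the complexes $X$ such that each element of $\Ext_S^*(X,M)$ is annihilated by some power of $\eta$. The long exact sequence of $\Ext$ shows that they form a thick subcategory. This subcategory contains $k$, and hence $M$. Applying this to the element $\id_M$ gives $\eta^n=0$ for some $n$.
\end{proof}

The last paragraph is a form of the ghost lemma; compare \cite[Lemma~2.7]{BILP}.

\begin{corollary}
\label{co:codim-one}
The map $G$ is bijective, with inverse $\cat U\mapsto\thick_S(\vp^*\cat U)$.
\end{corollary}

\begin{proof}
Lemma~\ref{le:split} shows that $\vp^*$ maps $\dfl R$ into $\dfl S$. The two composites in question send $\cat U$ to $\thick_R(\vp_*\vp^*\cat U)$ and $\cat S$ to $\thick_S(\vp^*\vp_*\cat S)$. By Proposition~\ref{pr:round-trip} these are $\cat U$ and $\cat S$.
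\end{proof}

\section{A test complex}
\label{se:test}

In this section $\vp$ is again an arbitrary surjection, and we prove Theorem~\ref{thm:intro-test}. The tool is a matrix factorization in the sense of Eisenbud~\cite{Eisenbud}, built by the doubling construction familiar from Kn\"orrer's work~\cite{Knorrer}.

\begin{lemma}
\label{le:matrix}
For each $f\in\fm^2$ there exist an integer $r\geqslant1$ and an $r\times r$ matrix $D$ with entries in $\fm$ such that $D^2=f\cdot\id$.
\end{lemma}

\begin{proof}
The element $f$ is a sum of products $ab$ with $a,b\in\fm$. For the empty sum take $D=(0)$. If $D^2=g\cdot\id$, then
\[
\begin{pmatrix}D&a\cdot\id\\ b\cdot\id&-D\end{pmatrix}^2=(g+ab)\cdot\id\,,
\]
so the products can be added one at a time.
\end{proof}

\begin{chunk}
\label{ch:test}
Suppose that $I\cap\fm^2\ne\fm I$, and pick $f\in(I\cap\fm^2)\setminus\fm I$. Choosing a complement to the line spanned by $f$ in $I/\fm I$ gives an ideal $J$ with
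\[
\fm I\subseteq J\subseteq I\,,\qquad I=J+fR\,,\qquad f\notin J\,.
\]
Since $\fm I\subseteq J$, the quotient $\fm/J$ is an $S$-module. Let $C$ be the $S$-complex
\[
0\lra\fm/J\lra R/I\lra0
\]
placed in degrees $1$ and $0$, with differential induced by the inclusion $\fm\subset R$. One has $\hh_0(C)=k$ and $\hh_1(C)=I/J\cong k$, so $C$ is in $\dfl S$.
\end{chunk}

\begin{theorem}
\label{thm:test}
In the setting of \textup{\ref{ch:test}}, the module $k$ is a direct summand of $\vp_*C$ in $\dcat R$, but $k\notin\thick_S(C)$. In particular, finite building does not ascend along $\vp$.
\end{theorem}

\begin{proof}
The canonical surjections define maps of $R$-complexes
\[
(\fm\hookrightarrow R)\lra C\lra k
\]
whose composite is a quasi-isomorphism. This proves the first assertion.

For the second, let $D$ be the matrix given by Lemma~\ref{le:matrix} for the element $f$. As $f$ is zero in $S$, there is a complex of free $S$-modules, in degrees $\geqslant0$,
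\[
A=\bigl(\cdots\xra{\ D\ }S^r\xra{\ D\ }S^r\xra{\ D\ }S^r\lra0\bigr)\,.
\]
The functor $-\otimes_SA$ preserves quasi-isomorphisms. Hence the complexes $M$ with $\hh_i(M\otimes_SA)=0$ for $i\gg0$ form a thick subcategory of $\dcat S$. It does not contain $k$, because $k\otimes_SA$ has zero differential. We finish by checking that it contains $C$.

Set $W=R^r$. For $i\geqslant1$ one has
\[
(C\otimes_SA)_i=(\fm W/JW)\oplus(W/IW)\,,
\]
and for $i\geqslant2$ the differential on this module is
\[
\partial(u,w)=(-Du,\ u+Dw)\,.
\]
Let $(u,w)\in\fm W\oplus W$ represent a cycle of degree $i\geqslant2$, so that $Du\in JW$ and $u+Dw\in IW$. Since $D(IW)\subseteq\fm IW\subseteq JW$, we obtain
\[
fw=D(u+Dw)-Du\in JW\,.
\]
As $f\notin J$, no coordinate of $w$ is a unit; that is, $w\in\fm W$. As $I=J+fR$, there is $v\in W$ with $u+Dw\equiv fv$ modulo $JW$. The pair $(w-Dv,v)$ lies in $\fm W\oplus W$, and in $C\otimes_SA$ one has
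\[
\partial(w-Dv,\ v)=(fv-Dw,\ w)=(u,w)\,.
\]
Thus $\hh_i(C\otimes_SA)=0$ for all $i\geqslant2$.
\end{proof}

\begin{example}
Let $R=k[[t]]$, $I=(t^2)$, $f=t^2$, and $J=(t^3)$. Then $C$ is isomorphic to the perfect complex $S\xra{t}S$, and $A$ can be taken to be the minimal free resolution of $k$ over $S$, with $D=(t)$. For general $\vp$ the complex $C$ need not be perfect and $A$ need not be a resolution. The proof above needs neither property.
\end{example}

\begin{remark}
\label{rem:origins}
Up to suspension, $C$ is the cone of a class in $\Ext^2_S(k,k)$ that becomes zero over $R$. The idea of using cones on such classes as test objects is due to Briggs, Iyengar, Letz, and Pollitz; see \cite[Lemma~3.6]{BILP} and \cite[5.5]{ILLP}. The complex $A$ is modeled on Tate's resolution~\cite{Tate} of the residue field of a hypersurface. Separating thick subcategories by means of hypersurfaces is the method of support varieties, which goes back to Avramov~\cite{Avramov}; see also \cite{BGP}. What is added here is the explicit two-term model of the cone. It allows the test to be carried out directly over $S$, for any surjection $\vp$.
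\end{remark}

\section{Exceptional complete intersections}
\label{se:main}

This section completes the proof of Theorem~\ref{thm:intro-main}. We need two classical facts.

\begin{chunk}
\label{ch:classical}
A theorem of Auslander and Buchsbaum states that a nonzero ideal of finite projective dimension in a noetherian local ring contains a nonzerodivisor; see \cite[Corollary~1.4.7]{BH}. Prime avoidance states that an ideal contained in a finite union of ideals, at most two of which are not prime, is contained in one of them; see \cite[Exercise~1.6]{Matsumura}.
\end{chunk}

The next result is the theorem of Iyengar, Letz, Liu, and Pollitz. The induction that ends its proof is the one in \cite[Lemma~3.2]{ILLP}, which is attributed there to \cite{BIK}; we give it in full.

\begin{theorem}
\label{thm:main}
For a surjection $\vp\colon R\to S$ of commutative noetherian local rings, the following are equivalent:
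\begin{enumerate}
\item $\vp$ is exceptional complete intersection;
\item $\pdim_RS<\infty$, and $F$ and $G$ are mutually inverse lattice isomorphisms;
\item $\pdim_RS<\infty$, and finite building ascends along $\vp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Let $x_1,\dots,x_c$ be a regular sequence that generates $I$ and is linearly independent modulo $\fm^2$. Its Koszul complex is a finite free resolution of $S$. The map $\vp$ is the composite of the surjections
\[
R/(x_1,\dots,x_{i-1})\lra R/(x_1,\dots,x_i)\qquad\text{for $1\leqslant i\leqslant c$,}
\]
and Corollary~\ref{co:codim-one} applies to each of them. So $G$ is bijective, and (2) follows from \ref{ch:lattices}.

(2)$\Rightarrow$(3): This was noted in \ref{ch:lattices}.

(3)$\Rightarrow$(1): We use induction on $\dim_k\fm/\fm^2$. There is nothing to prove when $I=0$, so assume $I\ne0$. Theorem~\ref{thm:test} and Nakayama's lemma give
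\[
I\cap\fm^2=\fm I\ne I\,,
\]
so $I\not\subseteq\fm^2$. By \ref{ch:classical}, the ideal $I$ lies in no associated prime of $R$, and hence it contains a nonzerodivisor $x\notin\fm^2$.

Put $R'=R/xR$. We claim that $R'\to S$ satisfies (3). By Lemma~\ref{le:split}, applied to $R\to R'$, the complex $k\lotimes_{R'}S$ is a direct summand of
\[
(k\lotimes_RR')\lotimes_{R'}S\simeq k\lotimes_RS\,.
\]
The latter has bounded homology, so $\pdim_{R'}S<\infty$. Moreover, if $M,N\in\dfl S$ and $M$ finitely builds $N$ over $R'$, then it does so over $R$, and therefore over $S$. This proves the claim.

By induction there are $x_2,\dots,x_c\in I$ whose images in $R'$ form a regular sequence, generate $I/xR$, and are linearly independent in $\fm/(\fm^2+xR)$. Then $x,x_2,\dots,x_c$ is a regular sequence that generates $I$ and is linearly independent modulo $\fm^2$.
\end{proof}

It remains to add condition (4) of Theorem~\ref{thm:intro-main}. For this we use the following case of a theorem of Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman}.

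\begin{chunk}
\label{ch:HN}
If $M$ and $N$ are perfect complexes in $\dfl S$ and $\hh(M)\ne0$, then $M\models_SN$.
\end{chunk}

\begin{theorem}
\label{thm:automatic}
If $G$ is bijective, then $\pdim_RS<\infty$. Consequently, $G$ is bijective if and only if $\vp$ is exceptional complete intersection.
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex over $R$ on a minimal generating set of $\fm$. It is a nonzero perfect complex in $\dfl R$, and $\vp^*K$ is a perfect complex in $\dfl S$. Since $G$ is surjective, there is a nonzero $M\in\dfl S$ with $K\models_R\vp_*M$. Applying $\vp^*$ shows that $\vp^*\vp_*M$ is a perfect complex in $\dfl S$.

The counit $\vp^*\vp_*M\to M$ becomes a split epimorphism in $\dcat R$, with section given by the unit. Finite building ascends along $\vp$ by \ref{ch:lattices}, so $\vp^*\vp_*M\models_SM$. Thus $M$ is perfect over $S$, and \ref{ch:HN} gives $M\models_S\vp^*K$. Restricting to $R$, we find that $S\otimes_RK$ is perfect over $R$. Hence
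\[
k\lotimes_R(S\otimes_RK)\simeq(k\otimes_RK)\lotimes_RS
\]
has bounded homology. The differential of $k\otimes_RK$ is zero, so this complex has $k\lotimes_RS$ as a direct summand. Therefore $\pdim_RS<\infty$.

The last assertion now follows from Theorem~\ref{thm:main} and \ref{ch:lattices}.
\end{proof}

\begin{example}
In condition (3) of Theorem~\ref{thm:main} the hypothesis on projective dimension cannot be dropped. Any two nonzero objects of $\dfl k$ finitely build each other, so finite building ascends along $R\to k$ for every local ring $R$. This map is exceptional complete intersection only when $R$ is regular.
\end{example}

\end{document}
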